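# Sharp Mixing Time of the Proximal Sampler in Relative Fisher Information without Log-Concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Proximal Sampler in relative Fisher information for targets that need not be log-concave. Wibisono (2025) proved an exponential rate under strong log-concavity, and asked whether a log-Sobolev inequality (LSI) suffices. We determine the exact worst-case contraction for every LSI constant $\alpha$, curvature lower bound, step size $\eta$, and number of iterations $k$. Under LSI alone, it equals $(1+\frac1{\alpha\eta})(1+\alpha\eta)^{-2k}$. We then remove isoperimetry as well. For every target, if the initial Rényi divergence of order 2 is at most $R$, then the last iterate has relative Fisher information $O(R\sqrt{1+R}/(\eta k))$ for all $k\ge R$, and this bound is optimal. The proof rests on a speed limit for Gibbs sampling. Finally, we show that after a simple post-processing step, Fisher information guarantees survive errors in total variation. Combined with recent samplers, this gives query complexities that are subpolynomial in the dimension.

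## 1 Introduction

In this paper we find the worst-case rates of the Proximal Sampler in relative Fisher information, both under isoperimetry and with no assumption on the target. Section 1.1 describes the problem and the earlier results. Section 1.2 describes our main tool, a bound on how fast the law of a Gibbs sampler can move.

### 1.1 Mixing Time beyond Strong Log-Concavity

The Proximal Sampler [LST21] is an unbiased discretization of the Langevin dynamics for a target $\nu^X\propto e^{-g}$ on $\mathbb R^d$. Let $H_k$ and $F_k$ denote the KL divergence and the relative Fisher information of its $k$-th iterate with respect to $\nu^X$. The main theorem of [W25] states that if $\nu^X$ is $\alpha$-strongly log-concave, then
$$F_k\le (1+\alpha\eta)^{-2k}F_0. \tag{1}$$
For KL divergence, the same rate needs only LSI [CCSW22]. Whether LSI also suffices for relative Fisher information is a question raised in [W25]. The difficulty is that without log-concavity, the data processing inequality in relative Fisher information can fail.

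**Our work.** We show that the rate in (1) persists under LSI, that the constant in front must change, and we compute this constant exactly. We also show that the last iterate converges at rate $1/k$ for every target.

**Analogy with optimization.** Relative Fisher information is the squared Wasserstein gradient norm of KL divergence, and LSI is the Polyak–Łojasiewicz (PL) condition. Under LSI, the analogy is exact: the worst case for the Proximal Sampler is attained by the proximal point method on a one-dimensional PL function. Without isoperimetry, the analogy breaks. In non-convex optimization, the last iterate can meet a steep slope at any prescribed time, so its gradient norm has no rate. In sampling, the noise blurs the time of arrival at the slope, and this yields a rate.

**Related work.** Fisher information guarantees for non-log-concave sampling were introduced in [BCESZ22], and lower bounds were proved in [CGLL23]. The closest work to ours is by Chewi and Wibisono [CW26]. For $L$-log-smooth targets and $\eta<1/L$, they show $\sum_{k\ge1}F_k\le H_0/(\eta(1-L\eta/2))$, which controls the average iterate.

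Their one-step inequalities, combined with [CCSW22], already imply exponential decay of $F_k$ under LSI in that setting. Our contribution under LSI is the exact constant over the whole range of parameters, with matching examples and a converse. The examples use a low-temperature limit, in the spirit of [CS24].

The work [CW26] also reduces sampling in Fisher information to log-concave sampling in Rényi divergence. This gives dimension dependence $d^{1/2}$, improved to $d^{1/3}$ in [CCRZ26]. The more recent samplers with dependence $d^{1/5}$ [CCLZ26] and $d^{o(1)}$ [OAI26, GYH+26] have guarantees in total variation (TV), to which that reduction does not apply.

### 1.2 A Speed Limit for Gibbs Sampling

Since $F_{k+1}\le\frac2\eta(H_k-H_{k+1})$, a last-iterate bound must rule out a sudden drop in KL divergence at a late time. We do this by showing that the laws of consecutive iterates are close.

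In continuous time, such bounds are known as thermodynamic uncertainty relations [LGU20, KS20]. For the Langevin dynamics, they bound $\int(\partial_t\rho_t)^2/\rho_t$ by the total entropy production divided by $2t^2$ [NH25]. This idea motivates our proof. The discrete-time version in [LGU20] depends on the minimal staying probability of the chain, which is zero here. We instead use the overlap between the conditional laws of the previous and the next iterate, and we show that this overlap rarely fails for many iterations.

### 1.3 Contributions

Our first result is the exact worst-case value of $F_k/F_0$ under LSI and any lower bound on the curvature (Theorem 4). It contains (1) as an endpoint. We also show that LSI is necessary for such a contraction when the curvature is above $-1/\eta$ (Proposition 5).

Our second result is the optimal last-iterate rate for arbitrary targets (Theorem 6), which follows from the speed limit (Lemma 3). It implies exponential convergence under a Poincaré inequality, with a constant that stays bounded as $\eta\to0$ (Corollary 7).

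Our third result converts TV approximations into Fisher information guarantees (Theorem 8). This improves the query complexity with and without isoperimetry (Corollary 9).

## 2 Preliminaries and Reviews

### 2.1 Notations and Definitions

A target is a probability density $\nu\propto e^{-g}$ with $g\colon\mathbb R^d\to\mathbb R$ continuous. For $\rho=h\nu$, we write
$$\mathsf{KL}(\rho\|\nu)=\mathbb E_\nu[h\log h],\qquad \mathsf{FI}(\rho\|\nu)=4\,\mathbb E_\nu\|\nabla\sqrt h\|^2,\qquad \chi^2(\rho\|\nu)=\mathrm{Var}_\nu(h).$$
We set $\mathsf{FI}=\infty$ if $\sqrt h$ has no weak gradient. The Rényi divergence of order 2 is $\mathsf R_2=\log(1+\chi^2)\ge\mathsf{KL}$. The letters $c,C$ denote positive universal constants that may change between occurrences.

The target satisfies *$\alpha$-LSI* if $\mathsf{FI}(\rho\|\nu)\ge2\alpha\,\mathsf{KL}(\rho\|\nu)$ for all $\rho$. It satisfies the *$\alpha$-Poincaré inequality* if $\alpha\mathrm{Var}_\nu(\phi)\le\mathbb E_\nu\|\nabla\phi\|^2$ for all smooth $\phi$. It is *$L$-log-smooth* if $\nabla g$ is $L$-Lipschitz. It is *$\lambda$-log-concave* if $g-\frac\lambda2\|\cdot\|^2$ is convex. We allow $\lambda<0$, and $\lambda=-\infty$ means no condition.

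If $\pi$ is $\mu$-log-concave with $\mu>0$, then Talagrand's inequality and the Bakry–Émery criterion [BGL14] give, for every $p$,
$$\frac\mu2\,\|\mathbb E_pX-\mathbb E_\pi X\|^2\le\mathsf{KL}(p\|\pi)\le\frac1{2\mu}\mathsf{FI}(p\|\pi). \tag{2}$$
Write $\nu_t=\nu*\mathcal N(0,tI)$. If $\nu$ is $\lambda$-log-concave and $1+\lambda t>0$, then $\nu_t$ is $\frac{\lambda}{1+\lambda t}$-log-concave. This follows from the identity $-\nabla^2\log\nu_t=t^{-1}I-t^{-2}\mathrm{Cov}(X\mid X+\sqrt tZ)$ and the Brascamp–Lieb inequality.

### 2.2 Review of the Proximal Sampler

Let $\nu^{XY}(x,y)\propto\exp(-g(x)-\|x-y\|^2/(2\eta))$, with marginals $\nu^X,\nu^Y$. Starting from $X_0\sim\rho_0^X$, the algorithm alternates two steps:

1. *Forward step:* draw $Y_k\sim\mathcal N(X_k,\eta I)$.
2. *Backward step:* draw $X_{k+1}\sim\nu^{X|Y}(\cdot\mid Y_k)$. This is the restricted Gaussian oracle (RGO).

We denote the laws by $\rho_k^X,\rho_k^Y$, and set
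$$H_k=\mathsf{KL}(\rho_k^X\|\nu^X),\qquad F_k=\mathsf{FI}(\rho_k^X\|\nu^X),\qquad \chi_k^2=\chi^2(\rho_k^X\|\nu^X).$$

**Lemma 1** ([CCSW22, Theorems 3 and 4]; see also [W25, Section 4.2]). *If $\nu=\nu^X$ satisfies $\alpha$-LSI, then $H_k\le(1+\alpha\eta)^{-2k}H_0$, and $\mathsf{KL}(\rho_t\|\nu_t)\le\mathsf{KL}(\rho\|\nu)/(1+\alpha t)$ for all $\rho$ and $t\ge0$. If $\nu^X$ satisfies the $\alpha$-Poincaré inequality, then $\chi_k^2\le(1+\alpha\eta)^{-2k}\chi_0^2$.*

## 3 Behavior of the KL Divergence along the Two Steps

### 3.1 Two-Sided Bounds in Relative Fisher Information

The two lower bounds below appear in [CW26, Lemma 1] for log-smooth targets and $\eta<1/L$. Section A.1 gives a short proof of all four bounds that needs no smoothness and no differentiation in time.

**Lemma 2.** *Assume the KL divergences below are finite.*

*(i) If $\nu$ is $\lambda$-log-concave, $t>0$, and $1+\lambda t>0$, then*
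$$\frac{t(1+\lambda t)}2\mathsf{FI}(\rho_t\|\nu_t)\le\mathsf{KL}(\rho\|\nu)-\mathsf{KL}(\rho_t\|\nu_t)\le\frac{t}{2(1+\lambda t)}\mathsf{FI}(\rho\|\nu).$$

*(ii) For every target and every $\eta>0$,*
$$\frac\eta2F_{k+1}\le\mathsf{KL}(\rho_k^Y\|\nu^Y)-H_{k+1}\le\frac\eta2\mathsf{FI}(\rho_k^Y\|\nu^Y).$$

In particular, for a $\lambda$-log-concave target with $1+\lambda\eta>0$,
$$F_{k+1}\le\mathsf{FI}(\rho_k^Y\|\nu^Y)\le(1+\lambda\eta)^{-2}F_k. \tag{3}$$

### 3.2 Speed Limit along the Proximal Sampler

Our key estimate holds for every target. It is proved in Section A.2, using only the Gibbs structure of the algorithm.

**Lemma 3.** *If $\chi_0^2<\infty$, then for all $k\ge2$,*
$$\Delta_k:=\int\frac{(\rho_k^X-\rho_{k+1}^X)^2}{\rho_k^X+\rho_{k+1}^X}\,dx\le C\left(\frac{H_0}{k^2}+4^{-k}\chi_0^2\right).$$

For comparison, the spectral theorem gives a bound of order $\chi_0^2/k^2$ on $\int(\rho_k^X-\rho_{k+1}^X)^2/\nu^X$, and $\chi_0^2$ is typically exponential in $H_0$.

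## 4 Analysis of the Proximal Sampler

### 4.1 Exact Convergence Rate under LSI

For $\alpha,\eta>0$ and $-1/\eta\le\lambda\le\alpha$, define
$$\beta=\frac1{1+\sqrt{1-\lambda/\alpha}},\qquad\psi(u)=\max\{1+\lambda u,\ \beta+\alpha u\},$$
and let $u_0=0$ and $u_{n+1}=u_n+\eta\psi(u_n)$. For $\lambda<-1/\eta$, use the definitions for $\lambda=-1/\eta$. The proof of the next theorem is in Sections B.1 and B.2.

**Theorem 4.** *Let $\alpha,\eta>0$, $\lambda\in[-\infty,\alpha]$, and $d,k\ge1$. Over all $\lambda$-log-concave targets on $\mathbb R^d$ satisfying $\alpha$-LSI, and all $\rho_0^X$ with $0<F_0<\infty$,*
$$\sup\frac{F_k}{F_0}=\frac1{\psi(u_k)^2}.$$
*In particular, under $\alpha$-LSI alone,*
$$F_k\le\left(1+\frac1{\alpha\eta}\right)\frac{F_0}{(1+\alpha\eta)^{2k}}, \tag{4}$$
*and the constant is optimal for every $\alpha,\eta,k$, even among log-smooth targets.*

We note three consequences.

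1. If $\lambda=\alpha$, then $\psi(u_k)=(1+\alpha\eta)^k$, and we recover (1).
2. If $\lambda<\alpha$, then $\psi'\le\alpha$, with strict inequality near $0$. Hence $\psi(u_k)<(1+\alpha\eta)^k$, and (1) is false for every $k\ge1$.
3. The recursion gives $\beta+\alpha u_{n+1}\ge(1+\alpha\eta)(\beta+\alpha u_n)$. Therefore
$$F_k\le\big(1+\sqrt{1-\lambda/\alpha}\big)^2(1+\alpha\eta)^{-2k}F_0.$$
Thus (1) holds up to a factor $4$ for log-concave targets with $\alpha$-LSI, and up to a factor $O(1+L/\alpha)$ for $L$-log-smooth ones.

The following converse is proved in Section B.3.

**Proposition 5.** *Let $\nu^X$ be $\lambda$-log-concave with $1+\lambda\eta>0$. Suppose there are $A<\infty$ and $r<1$ such that $F_k\le Ar^kF_0$ for all $\rho_0^X$ and $k\ge0$. Then $\nu^X$ satisfies LSI with some positive constant.*

### 4.2 Last-Iterate Convergence for Arbitrary Targets

There is no last-iterate rate in terms of $H_0$ alone. Indeed, Lemma 2 gives $F_k\le2H_0/\eta$. On the other hand, $F_k/H_0\ge2\alpha F_k/F_0$ under $\alpha$-LSI, so letting $\alpha\to0$ in the sharpness of (4) shows that $\sup F_k/H_0=2/\eta$ for every $k\ge 1$.

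A bound on the initial Rényi divergence does give a rate, as we prove in Sections C.1 and C.2.

**Theorem 6.** *Let $\eta,R>0$, and let $k\ge R$ be an integer. For every target and every $\rho_0^X$ with $\mathsf R_2(\rho_0^X\|\nu^X)\le R$,*
$$F_k\le C\,\frac{R\sqrt{1+R}}{\eta k}.$$
*Conversely, for all such $\eta,R,k$, there are a $\frac1{2\eta}$-log-smooth target on $\mathbb R$ and an initial law with $\mathsf R_2(\rho_0^X\|\nu^X)\le R$ for which $F_k\ge cR\sqrt{1+R}/(\eta k)$.*

Thus for $R\ge1$ and $\varepsilon\le c/\eta$, the worst-case time after which every iterate has $F_k\le\varepsilon$ is $\Theta(R^{3/2}/(\eta\varepsilon))$. The average iterate needs only $O(R/(\eta\varepsilon))$ iterations, so the cost of using the last iterate is a factor of order $\sqrt R$.

The constant in (4) diverges as $\eta\to0$. Theorem 6 removes this divergence when the initial error is measured in $\chi^2$; see Section C.3.

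**Corollary 7.** *If $\nu^X$ satisfies the $\alpha$-Poincaré inequality and $\eta\le1/\alpha$, then for all $k\ge1$,*
$$F_k\le C\left(\alpha+\frac1{\eta k}\right)\frac{\chi_0^2}{(1+\alpha\eta)^{2k}}.$$

### 4.3 Query Complexity in Relative Fisher Information

Fast implementations of the RGO are inexact, and a small TV error can make the relative Fisher information infinite. We repair this by rejecting samples with large gradient and then adding Gaussian noise. Gaussian post-processing was used in [CGLL23, Appendix A.2] and [CW26], under $\chi^2$ and Rényi guarantees respectively. The next result, proved in Section D.1, needs only TV.

**Theorem 8.** *Let $\nu\propto e^{-g}$ be $L$-log-smooth. Suppose $\mathsf{FI}(\rho\|\nu)\le Ld$ and $\mathsf{TV}(\mu,\rho)\le\delta$, where $0<\delta\le1/64$. Define*
$$E=\{x:\|\nabla g(x)\|^2\le Ld/\sqrt\delta\},\qquad\hat\mu=\mu(\cdot\mid E)*\mathcal N(0,\delta^{1/8}L^{-1}I).$$
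*Then $\mu(E)\ge1/2$ and $\mathsf{FI}(\hat\mu\|\nu)\le C\big(\mathsf{FI}(\rho\|\nu)+Ld\,\delta^{1/8}\big)$.*

We combine this with two known samplers. Let $d\ge2$, and let $g\in C^2$ define an $L$-log-smooth target with $\alpha$-LSI. Set $\kappa=L/\alpha$, and suppose we are given $x_0$ with $\|\nabla g(x_0)\|^2\le\alpha d$. Then TV error $\delta<1/4$ can be reached with either of the following numbers of gradient queries:

- $C_\gamma\kappa(d+\kappa+1/\delta)^\gamma$, for any fixed $\gamma>0$ [GYH+26, Theorem 1], which builds on [OAI26];
- $O\big(\kappa(d+\log\frac{\kappa d}\delta)^{1/5}\log^{13/2}\frac{\kappa d}\delta\big)$ in expectation [CCLZ26, Theorem 1.1].

Section D.2 derives the following.

**Corollary 9.** *Let $d\ge2$, let $g\in C^2$ define an $L$-log-smooth target, and let $0<\varepsilon\le L$. Fix $\gamma>0$, and set $Q(s)=\min\{C_\gamma s^\gamma,\ Cd^{1/5}\log^7s\}$. One can sample from a law $\hat\mu$ with $\mathsf{FI}(\hat\mu\|\nu^X)\le\varepsilon$ using the following expected number of gradient queries:*

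*(i) $\kappa\,Q(\kappa Ld/\varepsilon)$, if $\nu^X$ satisfies $\alpha$-LSI and we are given $x_0$ as above;*

*(ii) $\frac{LH}\varepsilon\,Q(LdH/\varepsilon)$, with no isoperimetry, if we can sample from some $\rho_0^X$ and know a bound $H\ge\max\{1,H_0\}$.*

Part (i) improves the bound $\kappa d\log(Ld/\varepsilon)$ of [W25], under a weaker assumption. Part (ii) makes the dimension dependence of [CW26, CCRZ26] subpolynomial, at the cost of a subpolynomial factor in $LH/\varepsilon$, and it needs no bound on the initial Rényi divergence. In high dimension, $(L/\varepsilon)^{1-o(1)}$ queries are necessary in setting (ii) [CGLL23].

## 5 Discussion

We have determined the worst-case behavior of the Proximal Sampler in relative Fisher information, exactly under LSI and up to constants for arbitrary targets when $k\ge R$. We have not determined the worst case for $k<R$, where our upper bound is only $2R/\eta$.

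In Corollary 9, subpolynomial dependence on $d$ and polylogarithmic overhead in $1/\varepsilon$ come from different samplers. By Theorem 8, any TV sampler that achieves both would achieve both in relative Fisher information.

## A Proofs for Section 3

Define $K\phi(y)=\mathbb E_{\nu^{XY}}[\phi(X)\mid Y=y]$. Its adjoint is $K^*\phi=\phi*\mathcal N(0,\eta I)$, and $P=K^*K$ is the transition operator of $(X_k)$. All three operators are $L^2$ contractions. With $h_k=\rho_k^X/\nu^X$, we have $\rho_k^Y/\nu^Y=Kh_k>0$ and $h_{k+1}=Ph_k$.

### A.1 Proof of Lemma 2 (Two-Sided Bounds)

**Part (i).** Let $p_y$ and $\pi_y$ be the laws of $X$ given $X+\sqrt tZ=y$, when $X\sim\rho$ and $X\sim\nu$ respectively. By the chain rule, the middle term equals $\mathbb E_{y\sim\rho_t}\mathsf{KL}(p_y\|\pi_y)$.

The law $\pi_y$ is $(\lambda+1/t)$-log-concave. Differentiating the Gaussian kernel gives $\mathbb E_{p_y}X-\mathbb E_{\pi_y}X=t\nabla\log\frac{\rho_t}{\nu_t}(y)$. Since $p_y/\pi_y\propto\rho/\nu$, the average of $\mathsf{FI}(p_y\|\pi_y)$ is $\mathsf{FI}(\rho\|\nu)$. Averaging (2) over $y$ gives the claim.

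**Part (ii).** Let $\pi_x=\mathcal N(x,\eta I)$, and let $p_x\propto(Kh_k)\pi_x$ be the law of $Y_k$ given $X_{k+1}=x$. The middle term equals $\mathbb E_{x\sim\rho_{k+1}^X}\mathsf{KL}(p_x\|\pi_x)$, and the average of $\mathsf{FI}(p_x\|\pi_x)$ is $\mathsf{FI}(\rho_k^Y\|\nu^Y)$. Differentiating $h_{k+1}=(Kh_k)*\mathcal N(0,\eta I)$ gives $\eta\nabla\log h_{k+1}(x)=\mathbb E_{p_x}Y-x$. Now average (2) with $\mu=1/\eta$. ∎

When the iterates are integrable, the last identity and Jensen's inequality also give
$$F_{k+1}\ge\eta^{-2}\,\|\mathbb E[X_k-X_{k+1}]\|^2. \tag{5}$$

### A.2 Proof of Lemma 3 (Speed Limit)

**Step 1: Good and bad iterations.** Let $\Lambda=2^{12}$, and define
$$r_j(x,y)=\frac{h_j(x)}{Kh_j(y)},\qquad\omega_j=\mathbf 1\{r_j\le\Lambda\}.$$
Call iteration $j$ *good* if $\omega_j(X_j,Y_j)=1$, and *bad* otherwise.

The pairs $(X_j,Y_j)$ and $(X_{j+1},Y_j)$ have densities $h_j(x)$ and $Kh_j(y)$ with respect to $\nu^{XY}$. Hence, for any function $G$,
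$$\mathbb E\,G(X_j,Y_j)=\mathbb E\,(r_jG)(X_{j+1},Y_j). \tag{6}$$
Let $\Psi(r)=r\log r-r+1$ and $\sigma_j=\mathbb E\,\Psi(r_j(X_{j+1},Y_j))$. By (6), $\sigma_j=H_j-\mathsf{KL}(\rho_j^Y\|\nu^Y)$, so $\sum_j\sigma_j\le H_0$. We have $\Psi(r)\ge r$ for $r>\Lambda$, and $\Psi(r)\ge(r-1)^2/(2\Lambda)$ for $r\le\Lambda$. Therefore
$$\Pr(j\text{ is bad})\le\sigma_j,\qquad\mathbb E\,(\omega_jr_j-1)^2(X_{j+1},Y_j)\le2\Lambda\sigma_j. \tag{7}$$

**Step 2: Most iterations are good.** Let $N_j$ count the good iterations among $0,\dots,j-1$, and let $m=\lceil k/2\rceil$. We claim
$$\Pr(N_k<m)\le5\cdot4^{-k}\chi_0^2. \tag{8}$$

Define $T_j\xi(y)=\mathbb E_{\nu^{XY}}[\xi(X)(1-\omega_j)\mid Y=y]$. Under $\nu^{XY}$, the conditional mean of $r_j$ given $Y$ is $1$, so $\nu^{XY}(\omega_j=0\mid Y)\le1/\Lambda$. By Cauchy–Schwarz,
$$\|T_j\xi\|_2^2\le\Lambda^{-1}\mathbb E_{\nu^{XY}}[\xi(X)^2(1-\omega_j)].$$
In particular, $\|T_j\|\le\Lambda^{-1/2}$. We need two refinements of this bound.

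- Where $\omega_j=0$, we have $h_j\le2(h_j-Kh_j)$. Also $\mathbb E_{\nu^{XY}}(h_j-Kh_j)^2\le\chi_0^2$. Hence $\|T_jh_j\|_2^2\le4\chi_0^2/\Lambda$.
- Where $\omega_j=0$, either $Kh_j\le1/2$ or $h_j>\Lambda/2$. By Chebyshev's inequality and the conditional bound above, $\nu^{XY}(\omega_j=0)\le4\chi_0^2/\Lambda+\chi_0^2/\Lambda$. Hence $\int T_j\xi\,d\nu^Y\le\|\xi\|_2\sqrt{5\chi_0^2/\Lambda}$.

If $N_k<m$, then at least $n=\lfloor k/2\rfloor+1\ge2$ iterations are bad. The probability that given iterations $j_1<\dots<j_n$ are all bad equals
$$\int T_{j_n}S_{n-1}\cdots T_{j_2}S_1T_{j_1}h_{j_1}\,d\nu^Y,\qquad S_i=P^{j_{i+1}-j_i-1}K^*.$$
Apply the two refinements to $T_{j_1}$ and $T_{j_n}$, and the operator norm bound to the other factors. This gives the bound $5\chi_0^2\Lambda^{-n/2}\le5\cdot8^{-k}\chi_0^2$. A union bound over at most $2^k$ choices proves (8).

**Step 3: Averaging over the first $m$ good iterations.** Fix a bounded function $\phi$. Write $\phi_n=P^n\phi$, and set
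$$U=\phi(X_{k+1})-\phi(X_k),\qquad B^2=\mathbb E\phi(X_k)^2+\mathbb E\phi(X_{k+1})^2.$$
Let $A_j=\mathbf 1\{N_j<m\}$, which is determined before $X_j$ is drawn. Since $\sum_{j<k}A_j\omega_j(X_j,Y_j)=\min\{N_k,m\}$,
$$m\,\mathbb EU=\sum_{j<k}\mathbb E[A_j\omega_j(X_j,Y_j)\,U]+\mathbb E[(m-N_k)_+U]. \tag{9}$$
By (8) and Cauchy–Schwarz, the last term has absolute value at most $Cm2^{-k}\sqrt{\chi_0^2}\,B$.

For $j<k$, define
$$w_j(x,y)=\phi_{k-j}(x)-K\phi_{k-j}(y),\qquad D_j=K\phi_{k-j-1}(Y_j)-\phi_{k-j}(X_j),\qquad D_j'=w_j(X_{j+1},Y_j).$$
The Markov property gives
$$\mathbb E[U\mid X_0,Y_0,\dots,X_j,Y_j]=-D_j-w_j(X_j,Y_j). \tag{10}$$
The $D_j$ are increments of the Doob martingale of $\phi(X_k)$, and the $D_j'$ are increments of the Doob martingale of $\phi(X_{k+1})$. Thus $\sum_j\mathbb ED_j^2\le B^2$ and $\sum_j\mathbb E(D_j')^2\le B^2$.

**Step 4: The two terms in (10).** Since $\mathbb E[A_jD_j]=0$, (7) gives
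$$|\mathbb E[A_j\omega_jD_j]|=|\mathbb E[A_j(1-\omega_j)D_j]|\le\sqrt{\sigma_j}\,\|D_j\|_2.$$
These terms sum to at most $\sqrt{H_0}\,B$.

For the second term, let $p_j(x)=\mathbb E[A_j\mid X_j=x]$ and $\bar p_j(y)=\mathbb E[A_j\mid Y_j=y]$. We use the Markov property, then (6), and then $\mathbb E[D_j'\mid Y_j]=0$, to get
$$\mathbb E[A_j(\omega_jw_j)(X_j,Y_j)]=\mathbb E\big[(p_j\omega_jr_j-\bar p_j)(X_{j+1},Y_j)\,D_j'\big].$$
Write $p_j\omega_jr_j-\bar p_j=(p_j-\bar p_j)\omega_jr_j+\bar p_j(\omega_jr_j-1)$. Since $(\omega_jr_j)^2\le\Lambda r_j$, (6) and (7) bound the $L^2$ norm of this factor by $\sqrt{\Lambda e_j}+\sqrt{2\Lambda\sigma_j}$, where
$$e_j=\mathbb E(p_j(X_j)-\bar p_j(Y_j))^2=\mathbb Ep_j(X_j)^2-\mathbb E\bar p_j(Y_j)^2.$$

It remains to sum the $e_j$. For $j<m$, we have $A_j=1$, so $e_j=0$. For every $j$, the inequality $A_{j+1}\le A_j$ gives $0\le p_{j+1}(X_{j+1})\le\mathbb E[\bar p_j(Y_j)\mid X_{j+1}]$. Hence $e_j\le\mathbb Ep_j(X_j)^2-\mathbb Ep_{j+1}(X_{j+1})^2$, and
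$$\sum_{j<k}e_j\le\mathbb Ep_m(X_m)^2\le\Pr(N_m<m)\le\sum_j\sigma_j\le H_0.$$
By Cauchy–Schwarz, the second terms sum to at most $C\sqrt{H_0}\,B$.

**Combining the terms.** Dividing (9) by $m$ gives
$$|\mathbb EU|\le C\Big(\frac{\sqrt{H_0}}k+2^{-k}\sqrt{\chi_0^2}\Big)B.$$
Take $\phi=(h_{k+1}-h_k)/(h_{k+1}+h_k)$. Then $\mathbb EU=B^2=\Delta_k$, and the lemma follows. ∎

## B Proofs for Section 4.1

Let $a=1+\alpha\eta$ and $b=1+\lambda\eta$. For $-1/\eta\le\lambda<\alpha$, set
$$q=(1-\lambda/\alpha)^{-1/2},\qquad z=\frac{q^2}{\alpha(1+q)}.$$
Then $\beta=q/(1+q)$ and $q^2-1=\lambda q^2/\alpha$. It follows that the two lines defining $\psi$ cross at $z$, with $\psi(z)=q$. The line of slope $\lambda$ is active on $[0,z]$.

### B.1 Proof of Theorem 4 (Upper Bound)

By LSI, $H_0\le F_0/(2\alpha)$.

**Case $\lambda\le-1/\eta$.** Lemmas 2(ii) and 1 give
$$F_k\le\frac2\eta\mathsf{KL}(\rho_{k-1}^Y\|\nu^Y)\le\frac{F_0}{\alpha\eta\,a^{2k-1}},$$
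which is (4). At $\lambda=-1/\eta$, we have $u_1=\eta$ and $\psi(u_1)=\beta+a-1=\sqrt{a(a-1)}$. From then on the line of slope $\alpha$ is active, so $\psi(u_k)^2=\alpha\eta\,a^{2k-1}$, as required.

**Case $b>0$.** If $\lambda=\alpha$ or $u_k\le z$, then $\psi(u_k)=b^k$, and (3) gives the claim. We may assume $\lambda\neq0$, since the case $\lambda=0$ follows by letting $\lambda\uparrow0$.

In the remaining case, choose $m\le k$ with $u_{m-1}\le z<u_m$. The map $u\mapsto u+\eta\psi(u)$ is increasing, so $u_m=z+tq$ for some $t\in(0,\eta]$. Then
$$b^m=1+\lambda u_m=q(1+\lambda t),\qquad\psi(u_k)=a^{k-m}q(1+\alpha t). \tag{11}$$

Let $H_i(s)$ be the KL divergence between $\rho_i^X*\mathcal N(0,sI)$ and $\nu^X*\mathcal N(0,sI)$. Apply Lemma 2(i) from time $s$ to time $\eta$, with curvature $\lambda/(1+\lambda s)$, and then apply Lemma 2(ii). For $s\in[0,\eta]$, this gives
$$H_i(s)-H_{i+1}\ge\frac12\Big(\frac{b(\eta-s)}{1+\lambda s}+\eta\Big)F_{i+1}=\frac1{2\lambda}\Big(\frac{b^2}{1+\lambda s}-1\Big)F_{i+1}.$$
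Use this with $s=t$ for $i=k-m$, and with $s=0$ for $k-m<i<k$. By (3), $F_{i+1}\ge b^{2(k-i-1)}F_k$. Summing, and then using (11), we obtain
$$H_{k-m}(t)\ge\frac{F_k}{2\lambda}\Big(\frac{b^{2m}}{1+\lambda t}-1\Big)=\frac{q^2(1+\alpha t)}{2\alpha}F_k.$$
On the other hand, Lemma 1 gives
$$H_{k-m}(t)\le\frac{F_0}{2\alpha\,a^{2(k-m)}(1+\alpha t)}.$$
Comparing the two bounds and using (11) yields $F_k\le F_0/\psi(u_k)^2$. ∎

### B.2 Proof of Theorem 4 (Sharpness)

We first show that for even potentials on $\mathbb R$, the PL condition implies LSI with no loss.

**Lemma 10.** *Let $g\in C^1(\mathbb R)$ be even, with $g(0)=0$, $g'>0$ on $(0,\infty)$, and $(g')^2\ge2\alpha g$. Then $\nu\propto e^{-g}$ satisfies $\alpha$-LSI.*

*Proof.* Let $\varphi,\Phi$ be the standard normal density and distribution function. The function $J=\varphi\circ\Phi^{-1}$ is concave, increasing on $[0,1/2]$, and vanishes at $0$.

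For $x>0$, let $s(x)=\sqrt{2g(x)}$, so that $s'\ge\sqrt\alpha$. Write $\nu(x)=A\sqrt\alpha\,\varphi(s(x))$ with $A$ a constant. Then
$$T(x):=\nu([x,\infty))\le A\,\Phi(-s(x)).$$
Taking $x=0$ shows $A\ge1$. By monotonicity and then concavity of $J$,
$$\nu(x)=A\sqrt\alpha\,J(\Phi(-s(x)))\ge A\sqrt\alpha\,J(T(x)/A)\ge\sqrt\alpha\,J(T(x)).$$
At the preimage of $x$, the increasing map from $\mathcal N(0,1)$ to $\nu$ has derivative $J(T(x))/\nu(x)$. By symmetry, this map is $\alpha^{-1/2}$-Lipschitz on $\mathbb R$. The Gaussian LSI now gives the claim. ∎

It suffices to treat $b>0$; the other cases follow by letting $\lambda\downarrow-1/\eta$. It also suffices to treat $d=1$, by taking a product of both laws with $\mathcal N(0,\alpha^{-1}I_{d-1})$.

**The target.** The function $\psi(u)^2-2\alpha\int_0^u\psi$ is nonnegative on $[0,\infty)$. For $\lambda=\alpha$, it equals $1$. For $\lambda<\alpha$, it decreases on $[0,z]$ to the value $q^2-\alpha z(1+q)=0$, and is constant afterward.

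Fix $\delta>0$ and let $M=\psi(\delta)/\delta>\alpha$. Let $f$ be the even function with $f(0)=0$, $f'(u)=Mu$ on $[0,\delta]$, and $f'=\psi$ on $[\delta,\infty)$. Then $\lambda\le f''\le M$ almost everywhere. Since $\psi(u)/u$ is decreasing, $f'\le\psi$ on $[0,\infty)$. Consequently $(f')^2\ge2\alpha f$.

For $N>0$, let $g(x)=N^2f(x/N)$. The target $\nu^X\propto e^{-g}$ is $\lambda$-log-concave and log-smooth, and it satisfies $\alpha$-LSI by Lemma 10.

**The trajectory.** Set $x_k=\delta$ and $x_j=x_{j+1}+\eta\psi(x_{j+1})$ for $j<k$. Start from $X_0\sim\mathcal N(Nx_0,1)$.

The RGO law at $y$ is $(b/\eta)$-log-concave, so its mean squared distance to its mode is at most $\eta/b$. The mode is $(\mathrm{id}+\eta g')^{-1}(y)$. This map is $(1/b)$-Lipschitz and sends $Nx_j$ to $Nx_{j+1}$. Hence
$$\|X_{j+1}-Nx_{j+1}\|_2\le b^{-1}\big(\|X_j-Nx_j\|_2+\sqrt\eta\big)+\sqrt{\eta/b}.$$
So these errors stay bounded as $N\to\infty$. By (5), $\sqrt{F_k}\ge N\psi(\delta)-O(1)$. Since $g'$ is Lipschitz uniformly in $N$,
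$$\sqrt{F_0}=\|g'(X_0)-(X_0-Nx_0)\|_2\le N\psi(x_0)+O(1).$$
Thus the supremum is at least $\psi(\delta)^2/\psi(x_0)^2$. As $\delta\to0$, we have $\psi(\delta)\to1$ and $x_0\to u_k$. ∎

### B.3 Proof of Proposition 5 (Necessity of LSI)

The upper bounds in Lemma 2, together with (3), give $H_k-H_{k+1}\le\frac\eta2(b^{-1}+b^{-2})F_k$.

Suppose first that $h_0$ is bounded. The operator $P$ is a positive semidefinite contraction with a positive kernel, so its fixed points are constants. By the spectral theorem, $\chi_k^2\to0$, and hence $H_k\to0$. Summing over $k$ gives
$$H_0\le\frac{\eta A(b^{-1}+b^{-2})}{2(1-r)}F_0.$$
For general $h_0$, apply this to the normalization of $\min\{h_0,n\}$, and use lower semicontinuity of KL divergence as $n\to\infty$. ∎

## C Proofs for Section 4.2

### C.1 Proof of Theorem 6 (Upper Bound)

For $k\le2$, use $F_k\le2H_0/\eta\le2R/\eta$. Now let $k\ge3$. Since $H_0\le R$ and $\chi_0^2\le Re^R\le Re^k$, Lemma 3 gives $\Delta:=\Delta_{k-1}\le CR/k^2$.

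Let $\bar h=(h_{k-1}+h_k)/2$ and $\bar\rho=\bar h\nu^X$. Then $\mathsf{KL}(\rho_{k-1}^X\|\bar\rho)\le\chi^2(\rho_{k-1}^X\|\bar\rho)=\Delta/2$. By Cauchy–Schwarz,
$$\begin{aligned}H_{k-1}-H_k&=\int(h_{k-1}-h_k)\log\bar h\,d\nu^X+\mathsf{KL}(\rho_{k-1}^X\|\bar\rho)-\mathsf{KL}(\rho_k^X\|\bar\rho)\\&\le\sqrt{2\Delta\,\mathbb E_{\bar\rho}[\log^2\bar h]}+\Delta/2.\end{aligned}$$

We claim $\mathbb E_{\bar\rho}[\log^2\bar h]\le3R(1+R)$. By data processing and convexity, $\int\bar h^2d\nu^X\le e^R$.

- If $R\le1$, the inequality $u\log^2u\le(u-1)^2$ gives the bound $e^R-1\le2R$.
- If $R\ge1$, Markov's inequality gives $\bar\rho(\log\bar h>R+s)\le e^{-s}$, so $\{\bar h>1\}$ contributes at most $R^2+2R+2$. The rest contributes at most $1$, since $u\log^2u\le1$ on $[0,1]$.

Therefore $H_{k-1}-H_k\le CR\sqrt{1+R}/k$, and Lemma 2(ii) completes the proof. ∎

### C.2 Proof of Theorem 6 (Lower Bound)

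By rescaling, we may take $\eta=1$. Let $\theta=R/19$.

If $\theta\le225$, take $\nu^X=\mathcal N(0,2k)$ and $\rho_0^X=\mathcal N(\sqrt{2kR},2k)$. Then $\mathsf R_2=R$. Each iteration preserves the variance and divides the mean by $1+\frac1{2k}$, so $F_k\ge R/(2ek)$. This suffices, since $R$ is bounded.

Now let $\theta>225$. We build a long gentle slope, which serves as a clock, followed by a short steep slope.

**The target.** Set
$$s=\sqrt k,\qquad v=\frac{\sqrt\theta}s,\qquad V=\frac{\theta^{3/4}}s,\qquad w=\Big\lceil\frac{14k}{\sqrt\theta}\Big\rceil,\qquad\ell=Vw.$$
Since $225<\theta\le k$, we have $v\le V\le s$, $w\le15k/\sqrt\theta\le k$, and $\ell\ge vw\ge14s$.

Let $g'$ equal $v$ on $[0,\infty)$, $V$ on $[-\ell,-2s]$, and $-V$ on $(-\infty,-\ell-4s]$, with linear interpolation in the two gaps. Then $|g'|\le V$ and $|g''|\le1/2$. Let $X_0$ be uniform on $[vk-8s,vk-7s]\subset[0,vk]$.

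Normalize $g$ to vanish at its minimizer $-\ell-2s$. Then $\int e^{-g}\le4s+2/v\le6s$. On $[0,vk]$, we have $g\le V(\ell+2s)+v^2k\le18\theta$. Hence $h_0\le6e^{18\theta}\le e^R$, so $\mathsf R_2\le R$.

**The trajectory.** Define $M_j$ by
$$X_j=X_0-\sum_{i=1}^jg'(X_i)+M_j.$$
With $U_y(x)=g(x)+(x-y)^2/2$, the increments are $M_{j+1}-M_j=(Y_j-X_j)+U_{Y_j}'(X_{j+1})$. Given the past up to $Y_j$, integration by parts shows that the last term has mean zero and second moment $\mathbb E\,U_{Y_j}''\le3/2$. So $M$ is a martingale with $\mathbb EM_k^2\le5k/2$.

By Kolmogorov's inequality, $\max_{j\le k}|M_j|\le5s$ with probability at least $0.9$. On this event, we argue in three steps.

1. For $1\le j\le k-w$, induction gives $X_j\ge vk-8s-v(j-1)-V-5s\ge vw-14s\ge0$.
2. For $k-w<j\le k$, we then have $X_j\ge vk-8s-v(k-w)-Vw-5s\ge-\ell$.
3. Hence $g'(X_j)\ge v$ for all $1\le j\le k$, and so $X_k\le vk-7s-vk+5s=-2s$.

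Thus $g'(X_k)=V$ with probability at least $0.9$, and $\mathbb E[X_{k-1}-X_k]=\mathbb Eg'(X_k)\ge0.8V$. By (5), $F_k\ge0.64\,\theta^{3/2}/k$. ∎

### C.3 Proof of Corollary 7 (Poincaré Inequality)

We first show that $F_m\le C\chi_0^2/(\eta m)$ for every target and every $m\ge1$. Let $R=\log(1+\chi_0^2)$. If $m\ge R$, use Theorem 6 and $R\sqrt{1+R}\le e^R-1$. If $m<R$, use $F_m\le2R/\eta\le2R^2/(\eta m)$ and $R^2\le2\chi_0^2$.

Now apply this bound from time $k-m$, with $m=\min\{k,\lceil1/(\alpha\eta)\rceil\}$, and bound $\chi_{k-m}^2$ by Lemma 1. The claim follows because $(1+\alpha\eta)^{2m}\le e^4$ and $\frac1{\eta m}\le\alpha+\frac1{\eta k}$. ∎

## D Proofs for Section 4.3

### D.1 Proof of Theorem 8 (From TV to Relative Fisher Information)

Write $F=\mathsf{FI}(\rho\|\nu)$ and $t=\delta^{1/8}/L$.

**Step 1: Tails of the gradient.** For $\tau\ge0$, let $\xi=(1-\tau/\|\nabla g\|)_+\nabla g$. This field is $L$-Lipschitz and satisfies $\langle\xi,\nabla g\rangle\ge\|\xi\|^2$. Also, $\nabla\cdot\xi\le Ld\,\mathbf 1\{\xi\ne0\}$ almost everywhere.

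Let $0\le\zeta\le1$ be a smooth compactly supported cutoff. Integrating $\zeta^2\xi$ by parts against $\rho$ gives, with norms in $L^2(\rho)$,
$$\|\zeta\xi\|_2^2\le Ld\,\rho(\xi\ne0)+\big(\sqrt F+2\|\nabla\zeta\|_\infty\big)\|\zeta\xi\|_2.$$
Apply Young's inequality and let $\zeta\uparrow1$ with $\|\nabla\zeta\|_\infty\to0$. We obtain
$$\mathbb E_\rho(\|\nabla g\|-\tau)_+^2\le F+2Ld\,\rho(\|\nabla g\|>\tau). \tag{12}$$
The case $\tau=0$ is known [CELSZ22].

Since $F\le Ld$, this case gives $\rho(\|\nabla g\|>\tau)\le3Ld/\tau^2$. In particular, $\rho(E^c)\le3\sqrt\delta$. For $X\sim\rho$ and any event $B$ of probability at most $p$, taking $\tau^2=Ld/\sqrt p$ in (12) yields
$$\mathbb E[\|\nabla g(X)\|^2\mathbf 1_B]\le2\tau^2p+2F+12L^2d^2/\tau^2=2F+14Ld\sqrt p. \tag{13}$$

**Step 2: Splitting $\mu$.** For a finite measure $\pi$, let $\pi_t=\pi*\mathcal N(0,tI)$ and
$$\mathcal I(\pi)=\int\frac{\|\nabla\pi_t+\pi_t\nabla g\|^2}{\pi_t}\,dy.$$
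This functional is convex and homogeneous of degree one. For a probability measure, it equals $\mathsf{FI}(\pi_t\|\nu)$.

Write $\mu|_E=\mu'+\mu''$, where $\mu'=(\mu\wedge\rho)|_E$. Then $\mu''$ has mass at most $\delta$, and $\mu'$ has mass at least $1-4\sqrt\delta\ge1/2$. Therefore $\mu(E)\ge1/2$ and
$$\mathsf{FI}(\hat\mu\|\nu)\le2\mathcal I(\mu')+2\mathcal I(\mu'').$$
Since $Lt\le1$, a point mass at $x$ has $\mathcal I\le2\|\nabla g(x)\|^2+8d/t$. By convexity and the definition of $E$, we get $\mathcal I(\mu'')\le10Ld\sqrt\delta$.

**Step 3: The part dominated by $\rho$.** Let $X\sim\rho$ and $Z\sim\mathcal N(0,I)$ be independent. Set $Y=X+\sqrt tZ$ and $W=\nabla g(Y)-Z/\sqrt t$.

Since $\mu'\le\rho$, we can write $\mu'=\Pr(X\in\cdot\,,A)$, where the event $A$ depends on $X$ and an independent uniform variable. We have $\Pr(A^c)\le4\sqrt\delta$, and
$$\mathcal I(\rho)=\mathbb E\,\|\mathbb E[W\mid Y]\|^2,\qquad\mathcal I(\mu')=\mathbb E\,\frac{\|\mathbb E[W\mathbf 1_A\mid Y]\|^2}{\Pr(A\mid Y)}.$$
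Let $B_0=\{\Pr(A\mid Y)<1/2\}$, so that $\Pr(B_0)\le2\Pr(A^c)$. On $B_0$, the last integrand is at most $\mathbb E[\|W\|^2\mid Y]$. Off $B_0$, it is at most $4\|\mathbb E[W\mid Y]\|^2+4\mathbb E[\|W\|^2\mathbf 1_{A^c}\mid Y]$. With $B=B_0\cup A^c$, we obtain
$$\mathcal I(\mu')\le4\mathcal I(\rho)+5\,\mathbb E[\|W\|^2\mathbf 1_B],\qquad\Pr(B)\le12\sqrt\delta.$$

Since $\nabla\log\rho_t(Y)=\mathbb E[\nabla\log\rho(X)\mid Y]$, Jensen's inequality gives $\mathcal I(\rho)\le2F+2L^2td$. Next, $\|W\|\le\|\nabla g(X)\|+2\|Z\|/\sqrt t$ and $\mathbb E[\|Z\|^2\mathbf 1_B]\le d\sqrt{3\Pr(B)}$. Together with (13), these give
$$\mathbb E[\|W\|^2\mathbf 1_B]\le C\big(F+Ld\,\delta^{1/4}+d\,\delta^{1/4}/t\big).$$
Substituting $t=\delta^{1/8}/L$ completes the proof. ∎

### D.2 Proof of Corollary 9 (Query Complexity)

Let $\delta=(c\varepsilon/(Ld))^8$, with $c$ small enough that Theorem 8 applies and its second term is at most $\varepsilon/2$. Given a sampler for $\mu$, we sample $\hat\mu$ by repeating it until the output lies in $E$, and then adding noise. This takes at most two runs in expectation.

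**Part (i).** Apply Theorem 8 with $\rho=\nu^X$, where $\mu$ is the output law of either sampler in Section 4.3 at accuracy $\delta$.

**Part (ii).** Take $\eta=1/(2L)$, $n=\lceil CLH/\varepsilon\rceil$, and $\rho=\frac1n\sum_{k=1}^n\rho_k^X$. By convexity and Lemma 2(ii), $\mathsf{FI}(\rho\|\nu^X)\le4LH/n$. For large $C$, the first term in Theorem 8 is then at most $\varepsilon/2$. It remains to sample within TV distance $\delta$ of $\rho$.

The RGO potential $U_y=g+L\|\cdot-y\|^2$ has Hessian between $LI$ and $3LI$. So either sampler applies with $\kappa=3$, once we have a point where $\|\nabla U_y\|^2\le Ld$. We find such a point by gradient descent from $y$, where the gradient equals $\nabla g(y)$.

We bound this gradient along the exact chain. Since $F_{k+1}\le4LH$, inequality (12) with $\tau=0$, which holds for any finite $F$, gives $\mathbb E\|\nabla g(X_{k+1})\|^2\le4LH+2Ld$. Integration by parts gives $\mathbb E\|\nabla U_{Y_k}(X_{k+1})\|^2\le3Ld$. Since $2L(X_{k+1}-Y_k)=\nabla U_{Y_k}(X_{k+1})-\nabla g(X_{k+1})$, smoothness yields
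$$\mathbb E\|\nabla g(Y_k)\|^2\le CL(H+d).$$
By Markov's inequality and a union bound, $O(\log(n(H+d)/\delta))$ descent steps suffice in all $n$ iterations, except with probability $\delta/2$.

We cap the descent at this number of steps, and return an arbitrary point if it fails. We run each RGO call at accuracy $\delta/(2n)$, and output a uniformly chosen iterate among $1,\dots,n$. Coupling with the exact chain until the first disagreement shows that the output law $\mu$ has $\mathsf{TV}(\mu,\rho)\le\delta$. After adjusting constants, each iteration costs at most $Q(LdH/\varepsilon)$ queries in expectation. ∎
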